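\documentclass[12pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sU}{\mathscr{U}}

\begin{document}

\title{Rayleigh-Taylor mixing with finitely many states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
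Gebhard, Kolumb\'an and Sz\'ekelyhidi showed that, at large density ratio, a heavy ideal fluid resting on a lighter one can evolve into infinitely many admissible weak solutions of the inhomogeneous Euler equations which mix in a quadratically growing zone. We give a short, self-contained proof of this theorem. The velocity divided by time is confined to a finite set, and the unknown is the probability with which each state occurs. No convex hull has to be computed, the perturbations leave the total energy unchanged, and the subsolution is piecewise constant. The proof applies to every density ratio, every dimension $n\geq 2$ and every quadratic growth rate.
\end{abstract}

\section{Introduction}

A heavy fluid lying on top of a light one is in unstable equilibrium, as Rayleigh showed in \cite{Rayleigh}. For ideal incompressible fluids the density $\rho$, the velocity $v$ and the pressure $p$ obey
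\begin{align}\label{eq:euler}
\begin{split}
\partial_t(\rho v)+\divv(\rho v\otimes v)+\nabla p&=-\rho ge_n,\\
\divv v&=0,\\
\partial_t\rho+\divv(\rho v)&=0
\end{split}
\end{align}
in $\Omega\times(0,T)$. Here $\Omega\subset\R^n$, $n\geq2$, is a bounded domain, $g>0$ is gravity and $e_n$ points upwards. Given densities $\rho_+>\rho_->0$, the equilibrium in question is
\begin{equation}\label{eq:data}
v_0=0,\qquad \rho_0(x)=\begin{cases}\rho_+,&x_n>0,\\ \rho_-,&x_n\leq0.\end{cases}
\end{equation}

Let $T,\alpha_+,\alpha_->0$ be arbitrary, and put $c_\pm(t)=\alpha_\pm t^2$ and $\Omega=(0,1)^{n-1}\times(-c_-(T),c_+(T))$. We prove the following.

\begin{theorem}\label{thm:main}
For any $\rho_+>\rho_->0$ there are infinitely many admissible weak solutions $(\rho,v)\in L^\infty(\Omega\times(0,T);\R\times\R^n)$ of \eqref{eq:euler}, \eqref{eq:data}, with $\rho\in\{\rho_-,\rho_+\}$ a.e., which satisfy
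\begin{enumerate}[(i)]
\item $(\rho,v)=(\rho_+,0)$ where $x_n\geq c_+(t)$,
\item $(\rho,v)=(\rho_-,0)$ where $x_n\leq -c_-(t)$,
\item whenever $B\subset\Omega\times(0,T)$ is an open ball on which $-c_-(t)<x_n<c_+(t)$,
\begin{equation}\label{eq:mixing}
\int_B(\rho_+-\rho)\,dx\,dt\cdot\int_B(\rho-\rho_-)\,dx\,dt>0.
\end{equation}
\end{enumerate}
\end{theorem}

The notions of solution are those of Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKS}, recalled in Definitions \ref{def:weak} and \ref{def:adm}. Their main theorem \cite[Theorem 1.1]{GKS} is the case
\begin{equation}\label{eq:GKS}
n=2,\quad r:=\sqrt{\frac{\rho_+}{\rho_-}}\geq\frac{4+2\sqrt{10}}{3},\quad \alpha_+=\frac g2(r-1),\quad\alpha_-=\frac g2\Big(1-\frac1r\Big).
\end{equation}

The proof in \cite{GKS} passes to an accelerated domain, prescribes the kinetic energy density there, and determines the $\Lambda$-convex hull of the resulting constraint. It obtains a subsolution by perturbing the entropy solution of a scalar conservation law, and it needs a refinement of the iteration, uniform in time, to reach admissibility. Gebhard and Kolumb\'an later treated the Boussinesq system \cite{GK1}. In \cite{GK2}, the closest subsequent work, they returned to \eqref{eq:euler} and made the kinetic energy and its flux part of the unknown. After computing the hull of this larger inclusion, they obtained solutions in a periodic channel for every density ratio and a bounded range of growth rates. Those solutions even satisfy the local energy inequality, which we do not claim for ours.

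We replace these steps by three observations.
\begin{itemize}
\item One formula gives a localized wave between any two states of the fluid, with gravity included. Its spatial moments vanish, so it does not change the total energy at any time.
\item Finitely many states suffice. If $\lambda_i$ is the probability of the $i$-th state, we let $\lambda_i$ and $\lambda_j$ oscillate against each other with amplitude $\lambda_i\lambda_j$. This needs neither a convex hull nor a covering argument.
\item The relaxed equations and the energy are linear in $\lambda$. We can therefore average a slow mixing layer, which loses energy, with a small amount of a layer that has the required width.
\end{itemize}

The general method, a differential inclusion solved by Baire category, is that of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}, following Kirchheim \cite{Kirchheim}. See \cite{Markfelder,BMT} for recent abstract versions. That any two points of the constraint set are joined by a wave was noticed in \cite[Corollary 4.7]{GKS}. Waves adapted to a source term occur in \cite{GK1} and in the work of Luo, Xie and Xin \cite{LXX}, who also constructed compressible flows with finitely many states. Our subsolutions are atomic measure-valued solutions, cf.\ \cite{DM,SW}. Piecewise constant subsolutions were used in \cite{CDK,FS}, and the category argument for \eqref{eq:mixing} comes from \cite{CCF}.

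Section \ref{sec:statement} splits Theorem \ref{thm:main} into a criterion and the existence of a subsolution. The criterion is proved in Sections \ref{sec:ingredients} and \ref{sec:proof}, and the subsolution is written down in Section \ref{sec:sub}. This completes the proof. Section \ref{sec:energy} is a supplement, in which the same waves yield the general criterion \cite[Theorem 2.4]{GKS}.

\section{Statement of results}\label{sec:statement}

Let $Z=\R\times\R^n\times\R^n\times\mathcal S^{n\times n}$, where $\mathcal S^{n\times n}$ denotes the symmetric matrices. To a density and a velocity we associate the point
\[
[\rho,v]:=(\rho,v,\rho v,\rho v\otimes v)\in Z.
\]
For maps $z=(\rho,v,u,S)$ with values in $Z$ consider the linear system
\begin{equation}\label{eq:linear}
\partial_tu+\divv S+\nabla P=-\rho ge_n,\qquad \divv v=0,\qquad\partial_t\rho+\divv u=0.
\end{equation}
Initial data consist of a measurable $\rho_0:\Omega\to\{\rho_-,\rho_+\}$ and a divergence-free $v_0\in L^2(\Omega;\R^n)$.

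\begin{definition}[Weak solutions]\label{def:weak}
An integrable map $z:\Omega\times(0,T)\to Z$ solves \eqref{eq:linear} weakly with data $(\rho_0,v_0)$ if
\begin{align*}
\int_0^T\!\!\int_\Omega \big(u\cdot\partial_t\Phi+\langle S,\nabla\Phi\rangle-g\rho\Phi_n\big)\,dx\,dt+\int_\Omega\rho_0v_0\cdot\Phi(x,0)\,dx&=0,\\
\int_0^T\!\!\int_\Omega v\cdot\nabla\Psi_1\,dx\,dt&=0,\\
\int_0^T\!\!\int_\Omega\big(\rho\,\partial_t\Psi_2+u\cdot\nabla\Psi_2\big)\,dx\,dt+\int_\Omega\rho_0\Psi_2(x,0)\,dx&=0
\end{align*}
for all divergence-free $\Phi\in C_c^\infty(\Omega\times[0,T);\R^n)$, all $\Psi_1\in C_c^\infty(\overline\Omega\times[0,T))$ and all $\Psi_2\in C_c^\infty(\Omega\times[0,T))$. A pair $(\rho,v)$ is a weak solution of \eqref{eq:euler} if $\rho\in\{\rho_-,\rho_+\}$ a.e.\ and $[\rho,v]$ solves \eqref{eq:linear} weakly.
\end{definition}

The total energy is a linear function of $z$, since we keep the trace of $S$. We write
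\[
\cE(z,t)=\int_\Omega\Big(\frac12\tr S+\rho gx_n\Big)dx,\qquad \cE_0=\int_\Omega\Big(\frac12\rho_0|v_0|^2+\rho_0gx_n\Big)dx.
\]

\begin{definition}[Admissibility]\label{def:adm}
A weak solution of \eqref{eq:euler} is admissible if $\cE([\rho,v],t)\leq\cE_0$ for a.e.\ $t\in(0,T)$.
\end{definition}

Fix a finite set $V_0\subset\R$ with at least three elements and let $V=V_0^n$. Enumerate the \emph{states} $\{\rho_-,\rho_+\}\times V$ as $(\rho_i,v_i)$, $i=1,\ldots,m$. Let $\cP\subset\R^m$ be the simplex of probability measures on the states, with vertices $\delta_1,\ldots,\delta_m$. For $\lambda:\Omega\times(0,T)\to\R^m$ put
\[
z_\lambda(x,t)=\sum_{i=1}^m\lambda_i(x,t)\,[\rho_i,tv_i].
\]

\begin{definition}[Subsolutions]\label{def:sub}
A subsolution is a measurable map $\lambda:\Omega\times(0,T)\to\cP$, together with a nonempty open set $\sU\subset\Omega\times(0,T)$, such that $z_\lambda$ solves \eqref{eq:linear} weakly, all $\lambda_i$ are smooth and positive on $\sU$, and $\lambda$ is a vertex of $\cP$ a.e.\ outside $\sU$.
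\end{definition}

\begin{theorem}\label{thm:criterion}
Let $(\bar\lambda,\sU)$ be a subsolution. Then there are infinitely many weak solutions of \eqref{eq:euler} with the same initial data and with $v/t\in V$ a.e., such that
\begin{enumerate}[(a)]
\item $[\rho,v]=z_{\bar\lambda}$ a.e.\ outside $\sU$,
\item \eqref{eq:mixing} holds for every open ball $B\subset\sU$,
\item $\cE([\rho,v],t)=\cE(z_{\bar\lambda},t)$ for a.e.\ $t\in(0,T)$.
\end{enumerate}
Along a sequence of these solutions, $[\rho,v]$ converges to $z_{\bar\lambda}$ weakly in $L^2$.
\end{theorem}

\begin{theorem}\label{thm:sub}
In the setting of Theorem \ref{thm:main} there are a set $V_0$ and a subsolution $(\bar\lambda,\sU)$ with data \eqref{eq:data} such that $\sU$ is dense in $\{-c_-(t)<x_n<c_+(t)\}$, $z_{\bar\lambda}=[\rho_\pm,0]$ where $\pm x_n\geq c_\pm(t)$, and $\cE(z_{\bar\lambda},t)<\cE_0$ for all $t\in(0,T)$.
\end{theorem}

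Theorem \ref{thm:main} follows from these two results. For (iii), note that $B$ contains a ball lying in $\sU$ and that both integrands in \eqref{eq:mixing} are nonnegative.

\section{The ingredients of the iteration}\label{sec:ingredients}

\subsection{Localized plane waves}

Fix an open set $\sU\subset\Omega\times(0,T)$. Let $W$ be the vector space of all $w=(\rho,v,u,S)\in C_c^\infty(\sU;Z)$ which solve \eqref{eq:linear} with some smooth $P$ and satisfy
\begin{equation}\label{eq:moments}
\int_\Omega w(x,t)\,dx=0,\qquad\int_\Omega\rho(x,t)x_n\,dx=0
\end{equation}
for every $t$. Let $\overline W$ be its closure in $L^2$. Elements of $\overline W$ vanish a.e.\ outside $\sU$, satisfy the identities of Definition \ref{def:weak} without the initial terms, and satisfy \eqref{eq:moments} for a.e.\ $t$. Hence, if $z$ solves \eqref{eq:linear} weakly and $w\in\overline W$, then $z+w$ solves it with the same data, and
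\begin{equation}\label{eq:sameenergy}
\cE(z+w,t)=\cE(z,t)\quad\text{for a.e. }t.
\end{equation}

\begin{lemma}\label{lem:wave}
Let $(\rho_1,v_1),(\rho_2,v_2)\in\R\times\R^n$ be arbitrary, $\gamma=\gamma(t)$ smooth and $a\in C_c^\infty(\sU)$. There are a smooth phase $\phi(x,t)=\xi\cdot x+\tau(t)$ with $|\xi|=1$ and maps $w_N\in W$, supported in $\supp a$, such that uniformly as $N\to\infty$
\[
w_N=a\cos(N\phi)\big([\rho_1,\gamma v_1]-[\rho_2,\gamma v_2]\big)+O(1/N).
\]
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\sU)$ and $k=1,2$ set $D_k=\partial_t+\gamma v_k\cdot\nabla$ and
\begin{align*}
b_k&=\gamma v_kD_k\psi+(\gamma'v_k+ge_n)\psi,\\
\hat v_k&=\gamma v_k\Delta\psi-\nabla D_k\psi,\\
\hat S_k&=\gamma^2v_k\otimes v_k\,\Delta\psi-\nabla b_k-(\nabla b_k)^T.
\end{align*}
Since $D_k$ commutes with spatial derivatives, we have $\divv\hat v_k=-\partial_t\Delta\psi$ and
\begin{align*}
\partial_t\hat v_k+\divv\hat S_k&=\gamma'v_k\Delta\psi+\gamma v_k\Delta D_k\psi-\nabla\partial_tD_k\psi-\Delta b_k-\nabla\divv b_k\\
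&=-ge_n\Delta\psi-\nabla(\partial_tD_k\psi+\divv b_k).
\end{align*}
So $w^k=(\rho_k\Delta\psi,\hat v_k,\rho_k\hat v_k,\rho_k\hat S_k)$ solves the first and third equation of \eqref{eq:linear}. As $\divv\hat v_k$ does not depend on $k$, the difference $w^1-w^2$ solves all three. Its entries are sums of spatial derivatives of test functions, and its density is a multiple of $\Delta\psi$. This gives \eqref{eq:moments}, so $w^1-w^2\in W$.

Now choose a unit vector $\xi\perp v_1-v_2$ and let $\tau'=-\gamma\,\xi\cdot v_1$, so that $D_1\phi=D_2\phi=0$. Take $\psi=-N^{-2}a\cos(N\phi)$. Then
\[
\Delta\psi=a\cos(N\phi)+O(1/N),\qquad D_k\psi=-N^{-2}(D_ka)\cos(N\phi).
\]
Thus $\nabla D_k\psi$ and $\nabla b_k$ are $O(1/N)$, and $w_N=w^1-w^2$ has the stated form.
\end{proof}

The Riemann-Lebesgue lemma, applied in $x$ for each fixed $t$, shows that
\begin{equation}\label{eq:RL}
\cos(N\phi)\rightharpoonup0,\qquad\cos^2(N\phi)\rightharpoonup\tfrac12\qquad\text{weakly in }L^2(\sU).
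\end{equation}

\subsection{Perturbing the weights}

The error in Lemma \ref{lem:wave} can be absorbed by a small change of the weights. Let $Y=\{\mu\in\R^m:\sum_i\mu_i=0\}$.

\begin{lemma}\label{lem:weights}
Let $i\neq j$ and $a\in C_c^\infty(\sU)$. There are a phase $\phi$ as above and maps $\mu_N\in C_c^\infty(\sU;Y)$, supported in $\supp a$, with $z_{\mu_N}\in W$ and
\[
\mu_N=a\cos(N\phi)(\delta_i-\delta_j)+O(1/N)\quad\text{uniformly}.
\]
\end{lemma}

\begin{proof}
We claim that $A_t:Y\to Z$, $A_t\mu=\sum_k\mu_k[\rho_k,tv_k]$, is onto for $t>0$. Suppose that a linear functional $\ell$ vanishes on its range. Then $\ell$ has the same value $c$ at all points $[\rho_k,tv_k]$. Write
\[
\ell([\rho,v])-c=q_1(v)+\rho\,q_2(v),
\]
where $q_1$ is affine and $q_2$ has degree at most two. For $\rho=\rho_+$ and for $\rho=\rho_-$ this polynomial in $v$ vanishes on the grid $(tV_0)^n$. It therefore vanishes identically, because $V_0$ has at least three points. Hence $q_1=q_2=0$. Every coefficient of $\ell$ appears as a coefficient of $q_1$ or $q_2$, so $\ell=0$.

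Consequently $A_t$ has the right inverse $A_t^+=A_t^*(A_tA_t^*)^{-1}$, which is smooth in $t>0$. Apply Lemma \ref{lem:wave} to the states $i,j$ with $\gamma(t)=t$, and write $w_N=a\cos(N\phi)A_t(\delta_i-\delta_j)+r_N$ with $r_N=O(1/N)$. Then $\mu_N=a\cos(N\phi)(\delta_i-\delta_j)+A_t^+r_N$ satisfies $z_{\mu_N}=w_N$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:proof}

\subsection{The Baire category method}

We isolate the standard argument of \cite{Kirchheim,DS1}. It rests on Baire's theorem that a pointwise limit of continuous real functions on a complete metric space is continuous at a residual set of points \cite[(24.14)]{Kechris}.

\begin{lemma}\label{lem:baire}
Let $X_0$ be a nonempty bounded subset of a separable Hilbert space. Let $X$ be its weak closure, a compact metric space in the weak topology, and let $J:X\to[0,\infty)$ be continuous in norm. Suppose that each $f\in X_0$ is the weak limit of a sequence $f_N\in X_0$ with $\liminf\|f_N-f\|^2\geq J(f)$. Then $J=0$ on a residual subset of $X$.
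\end{lemma}

\begin{proof}
By Parseval's identity $\|\cdot\|^2$ is a pointwise limit of weakly continuous functions, so its points of continuity are residual in $X$. Let $f$ be such a point. Every sequence in $X$ that converges weakly to $f$ then converges in norm. Choose $f^k\in X_0$ with $f^k\rightharpoonup f$. By hypothesis there is $\tilde f^k\in X_0$, within $1/k$ of $f^k$ in the metric of $X$, with $\|\tilde f^k-f^k\|^2\geq J(f^k)-1/k$. Both sequences converge to $f$ in norm, so $J(f)=\lim J(f^k)=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $X_0\subset L^2(\Omega\times(0,T);\R^m)$ consist of all $\lambda=\bar\lambda+\mu$ such that $\mu\in C_c^\infty(\sU;Y)$, $z_\mu\in W$, and all $\lambda_i$ are positive on $\sU$. This set is bounded and contains $\bar\lambda$. Closed convex sets are weakly closed, so every $\lambda$ in the weak closure $X$ takes values in $\cP$, equals $\bar\lambda$ outside $\sU$, and has $z_\lambda-z_{\bar\lambda}\in\overline W$.

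Fix $i\neq j$ and let
\[
J_{ij}(\lambda)=\frac12\int_\sU\lambda_i^2\lambda_j^2\,dx\,dt,
\]
which is continuous in norm on $X$. Given $\lambda\in X_0$, choose $\chi\in C_c^\infty(\sU;[0,1])$ such that $a=\chi\lambda_i\lambda_j$ satisfies $\int a^2\geq J_{ij}(\lambda)$, and let $\mu_N$ be given by Lemma \ref{lem:weights}. Since $a<\min\{\lambda_i,\lambda_j\}$, the entries of $\lambda\pm a(\delta_i-\delta_j)$ have a positive lower bound on the compact set $\supp a$. Hence $\lambda+\mu_N\in X_0$ for large $N$. By \eqref{eq:RL}, $\mu_N\rightharpoonup0$ and $\|\mu_N\|^2\to\int a^2$. So Lemma \ref{lem:baire} shows that $J_{ij}=0$ on a residual subset of $X$.

Next, for a ball $B\subset\sU$ and an index $i$, the set $\{\lambda\in X:\int_B\lambda_i=0\}$ is closed and misses the dense set $X_0$. It is therefore nowhere dense. Using all balls with rational centre and radius, we obtain a residual set $X_1\subset X$ on which all $J_{ij}$ vanish and $\int_B\lambda_i>0$ for every $i$ and every ball $B\subset\sU$.

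Each $\lambda\in X_1$ is a vertex of $\cP$ a.e. Thus $z_\lambda=[\rho,v]$ for a weak solution of \eqref{eq:euler} with $v/t\in V$. It satisfies (a) and (b) by construction, and (c) by \eqref{eq:sameenergy}. Finally, $X_1$ is dense in $X$ and does not contain $\bar\lambda$. So it contains a sequence of distinct elements converging weakly to $\bar\lambda$, and distinct elements give distinct solutions.
\end{proof}

\section{Subsolutions}\label{sec:sub}

Let $\Omega$ be the box of Theorem \ref{thm:main} and assume $0\in V_0$. Take numbers $0<\beta_\pm\leq\alpha_\pm$ and probability measures $\nu_\pm$ on $V$ such that
\begin{equation}\label{eq:nu}
\int v\,d\nu_\pm=\mp2\beta_\mp e_n,\qquad\int v\otimes v\,d\nu_\pm\ \text{ is diagonal}.
\end{equation}
The associated \emph{fan} is the map $\lambda:\Omega\times(0,T)\to\cP$ given by
\[
\lambda(x,t)=\begin{cases}
\delta_{(\rho_+,0)},&x_n\geq\beta_+t^2,\\[3pt]
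\dfrac{\beta_+\,\delta_{\rho_+}\otimes\nu_++\beta_-\,\delta_{\rho_-}\otimes\nu_-}{\beta_++\beta_-},&-\beta_-t^2<x_n<\beta_+t^2,\\[9pt]
\delta_{(\rho_-,0)},&x_n\leq-\beta_-t^2.
\end{cases}
\]
On average the heavy fluid in the fan moves with the lower front, and the light fluid with the upper one.

\begin{lemma}\label{lem:fan}
For a fan $\lambda$, the map $z_\lambda$ solves \eqref{eq:linear} weakly with data \eqref{eq:data}. Moreover $\cE(z_\lambda,t)=\cE_0+Ct^4$, where
\[
2C=\beta_+\rho_+\int|v|^2d\nu_++\beta_-\rho_-\int|v|^2d\nu_--g(\rho_+-\rho_-)\beta_+\beta_-.
\]
\end{lemma}

\begin{proof}
Consider the Lipschitz function
\[
F(x_n,t)=\frac{\rho_+-\rho_-}{\beta_++\beta_-}\max\Big\{0,\min\big\{\beta_+(x_n+\beta_-t^2),\ \beta_-(\beta_+t^2-x_n)\big\}\Big\},
\]
which vanishes at $t=0$. By \eqref{eq:nu}, the components of $z_\lambda$ satisfy
\[
v=0,\qquad\rho=\rho_0+\partial_nF,\qquad u=-\partial_tF\,e_n
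\]
a.e., and $S$ is diagonal. This gives the second and third identity of Definition \ref{def:weak}.

For the first, write $x=(x',x_n)$ and let $\Phi$ be a divergence-free test field. Then $\int\partial_k\Phi_k\,dx'=0$ for $k<n$, hence also for $k=n$. By compact support, $\int\Phi_n\,dx'=0$. Since $z_\lambda$ does not depend on $x'$, each of the terms $u_n\partial_t\Phi_n$, $S_{kk}\partial_k\Phi_k$, $\rho\Phi_n$ integrates to zero.

At time $t$ the fan has volume $(\beta_++\beta_-)t^2$, so the first two terms of $2C$ come from $\int_\Omega\tr S\,dx$. The graph of $F(\cdot,t)$ is a triangle, and the change in potential energy is
\[
g\int x_n\partial_nF\,dx_n=-g\int F\,dx_n=-\frac g2(\rho_+-\rho_-)\beta_+\beta_-t^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Choose
\[
0<\varepsilon<\min\Big\{\alpha_-,\ \alpha_+,\ \frac g4\,\frac{\rho_+-\rho_-}{\rho_++\rho_-}\Big\},\qquad V_0=\{0,\pm2\varepsilon,\pm4\alpha_-,\pm4\alpha_+\}.
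\]
The uniform probability measure $\nu$ on $V=V_0^n$ has mean zero and a diagonal matrix of second moments.

Let $\lambda^{\rm slow}$ be the fan with $\beta_\pm=\varepsilon$ and $\nu_\pm=\delta_{\mp2\varepsilon e_n}$. Its constant in Lemma \ref{lem:fan} is
\[
C^{\rm slow}=\frac{\varepsilon^2}2\big(4\varepsilon(\rho_++\rho_-)-g(\rho_+-\rho_-)\big)<0.
\]
Let $\lambda^{\rm fast}$ be the fan with $\beta_\pm=\alpha_\pm$ and $\nu_\pm=\frac12\nu+\frac12\delta_{\mp4\alpha_\mp e_n}$. All its entries are positive for $-c_-(t)<x_n<c_+(t)$. Whatever its constant $C^{\rm fast}$ is, there is $\kappa\in(0,1)$ with $(1-\kappa)C^{\rm slow}+\kappa C^{\rm fast}<0$. Put
\begin{gather*}
\bar\lambda=(1-\kappa)\lambda^{\rm slow}+\kappa\lambda^{\rm fast},\\
\sU=\{(x,t)\in\Omega\times(0,T):-c_-(t)<x_n<c_+(t),\ |x_n|\neq\varepsilon t^2\}.
\end{gather*}
By Lemma \ref{lem:fan} and linearity, $z_{\bar\lambda}$ solves \eqref{eq:linear} weakly with data \eqref{eq:data}, and $\cE(z_{\bar\lambda},t)<\cE_0$ for $t>0$. On $\sU$ the entries of $\bar\lambda$ are positive and locally constant. Where $\pm x_n\geq c_\pm(t)$, both fans equal $\delta_{(\rho_\pm,0)}$.
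\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
a) The averaged density above is a step function, but it can be made continuous. Replacing $(\beta_\pm,\nu_\pm)$ by $(s\beta_\pm,\,s\nu_\pm+(1-s)\delta_0)$ gives a fan with constant $s^2C$. Do this in both fans and average $\bar\lambda$ over $s\in(0,1)$. The result is continuous for $t>0$ and piecewise polynomial in $x_n/t^2$. It still satisfies Theorem \ref{thm:sub} once $\{x_n=0\}$ is removed from $\sU$. It differs from the entropy profile behind \cite[Theorem 2.7]{GKS}, which we neither use nor reprove.

b) For the rates in \eqref{eq:GKS} one has $\rho_+\alpha_-+\rho_-\alpha_+=\frac g2(\rho_+-\rho_-)$. Since $\int|v|^2d\nu_\pm\geq8\alpha_\mp^2$ in the fast fan, $C^{\rm fast}>0$. One value of $\kappa$ then yields solutions which conserve the total energy.
\end{remark}

\section{Prescribed energy density}\label{sec:energy}

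Nothing in this section is needed for Theorem \ref{thm:main}. We show that Lemmas \ref{lem:wave} and \ref{lem:baire} also give the criterion \cite[Theorem 2.4]{GKS}, on any bounded domain and in any dimension $n\geq2$.

Let $\pi:Z\to Z$ replace $S$ by its trace-free part, and let $Z_0=\pi(Z)$. A map $z$ solves \eqref{eq:linear} weakly if and only if $\pi z$ does, because $\divv\Phi=0$. Given a bounded measurable function $e\geq0$, put for $y=(x,t)$
\[
K_y=\big\{\pi[\rho,v]:\rho\in\{\rho_-,\rho_+\},\ \rho|v+gte_n|^2=ne(y)\big\}.
\]
For $z=(\rho,v,u,S)\in Z_0$ with $\rho_-<\rho<\rho_+$, define the volume fractions and velocities of the two fluids by
\[
\theta_\pm=\frac{|\rho-\rho_\mp|}{\rho_+-\rho_-},\qquad v_\pm=\frac{u-\rho_\mp v}{\rho-\rho_\mp}.
\]
Expanding gives $\theta_+[\rho_+,v_+]+\theta_-[\rho_-,v_-]=(\rho,v,u,M)$ with
\[
M=\frac{\rho\rho_-\rho_+v\otimes v-\rho_-\rho_+(u\otimes v+v\otimes u)+(\rho_++\rho_--\rho)u\otimes u}{(\rho_+-\rho)(\rho-\rho_-)}.
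\]
Let $U_y$ be the open set of those $z$ for which
\begin{align*}
d_\pm&:=ne(y)-\rho_\pm|v_\pm+gte_n|^2>0,\\
R&:=\Big(e(y)-\frac2ngtu_n-\frac1n\rho g^2t^2\Big)\id+S-M\quad\text{is positive definite}.
\end{align*}
Up to the pressure component, $K_y$ and $U_y$ are the sets of \cite[Section 2]{GKS}.

\begin{theorem}\label{thm:GKS}
Let $\bar z=(\bar\rho,\bar v,\bar u,\bar S)\in L^\infty(\Omega\times(0,T);Z_0)$ solve \eqref{eq:linear} weakly. Suppose that $\bar z$ and $e$ are continuous on a nonempty open set $\sU$, that $\bar z(y)\in U_y$ on $\sU$, and that $\bar z(y)\in K_y$ a.e.\ outside $\sU$. Then there are infinitely many weak solutions of \eqref{eq:euler} with the same data such that $\rho|v+gte_n|^2=ne$ a.e., $\pi[\rho,v]=\bar z$ a.e.\ outside $\sU$, \eqref{eq:mixing} holds for every ball $B\subset\sU$, and
\begin{equation}\label{eq:Esub}
\cE([\rho,v],t)=\int_\Omega\Big(\frac n2e-gt\bar u_n-\frac12\bar\rho g^2t^2+\bar\rho gx_n\Big)dx\quad\text{for a.e. }t.
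\end{equation}
Along a sequence of these solutions, $\pi[\rho,v]\rightharpoonup\bar z$ in $L^2$.
\end{theorem}

The right-hand side of \eqref{eq:Esub} is the subsolution energy of \cite{GKS}. If it does not exceed the initial energy, all these solutions are admissible. The strict inequality and the continuity in time assumed there are not needed.

\begin{proof}
\emph{Step 1: $U_y\subset\inte K_y^{co}$.} Let $z\in U_y$. The definitions give $\tr R=\theta_+d_++\theta_-d_-$. Diagonalize $R=(\tr R)\sum_l\omega_l\,\xi_l\otimes\xi_l$ with $|\xi_l|=1$, $\omega_l>0$ and $\sum_l\omega_l=1$. For each $l$ and each sign, the quadratic equation
\[
\rho_\pm|v_\pm+s\xi_l+gte_n|^2=ne(y)
\]
has roots $s'<0<s''$ with $s's''=-d_\pm/\rho_\pm$. The probability measure on $\{s',s''\}$ with mean zero has second moment $-s's''$. Averaging $\pi[\rho_\pm,v_\pm+s\xi_l]\in K_y$ against it gives
\[
\pi\big([\rho_\pm,v_\pm]+(0,0,0,d_\pm\,\xi_l\otimes\xi_l)\big)\in K_y^{co}.
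\]
The combination of these points with weights $\theta_\pm\omega_l$ is $\pi(\rho,v,u,M+R)=z$. So $U_y\subset K_y^{co}$, and $U_y$ is open in $Z_0$.

\emph{Step 2: Perturbation.} The set $K_y$ is the image of $\{\rho_-,\rho_+\}\times S^{n-1}$ under a map that is jointly continuous for $y\in\sU$. Hence $\dist(z,K_y)$ and $h(y,\ell)=\max_{\zeta\in K_y}\ell\cdot\zeta$ are jointly continuous. A point $z$ lies in $\inte K_y^{co}$ exactly when $\ell\cdot z<h(y,\ell)$ for all unit vectors $\ell\in Z_0$. This is therefore an open condition on $(y,z)\in\sU\times Z_0$.

Let $X_0$ be the set of $z\in\bar z+\pi W$ with $z(y)\in\inte K_y^{co}$ for all $y\in\sU$. It is bounded, and it contains $\bar z$ by Step 1. On its weak closure $X\subset\bar z+\pi\overline W$ define
\[
J(z)=\frac1{72L^2}\int_\sU\dist(z(y),K_y)^2\,dy,\qquad L=\dim Z_0.
\]

Let $z\in X_0$ and $y\in\sU$. We choose a segment as in \cite{DS1,DS2}. By Carath\'eodory's theorem $z(y)=\sum_{k=0}^L\sigma_k\zeta_k$ is a convex combination of points $\zeta_k\in K_y$, and we may assume that $\sigma_0$ is the largest coefficient. Let $\hat z=\frac12\sigma_k(\zeta_k-\zeta_0)$, with $k$ chosen to maximize $|\hat z|$. Then $z(y)\pm2\hat z\in K_y^{co}$ and $|z(y)-\zeta_0|\leq2L|\hat z|$. Also $\hat z\neq0$, since the density of an interior point differs from $\rho_\pm$. By continuity, every sufficiently small closed ball $B$ centred at $y$ satisfies
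\[
z(y')+[-\hat z,\hat z]\subset\inte K_{y'}^{co},\qquad\dist(z(y'),K_{y'})\leq3L|\hat z|\qquad\text{for all }y'\in B.
\]
By Vitali's covering theorem, finitely many disjoint balls of this kind carry at least half of $\int_\sU\dist(z,K_y)^2$. On each of them choose $\chi\in C_c^\infty(\inte B;[0,1])$ with $\int\chi^2\geq|B|/2$. Lemma \ref{lem:wave}, with $\gamma=1$ and $a=\frac12\sigma_k\chi$, provides elements of $\pi W$ of the form $\chi\cos(N\phi)\hat z+O(1/N)$, supported in $B$. Let $w_N$ be their sum over the balls. Then $z+w_N\in X_0$ for large $N$, by compactness. By \eqref{eq:RL}, $w_N\rightharpoonup0$ and
\[
\lim_{N\to\infty}\|w_N\|^2\geq\sum_B\frac14|\hat z|^2|B|\geq J(z).
\]

\emph{Step 3: Conclusion.} By Lemma \ref{lem:baire}, a residual set of $z\in X$ satisfies $z(y)\in K_y$ a.e. Each such $z$ equals $\pi[\rho,v]$ for a weak solution of \eqref{eq:euler}. The closed sets $\{z\in X:\int_B(\rho-\rho_\pm)=0\}$ miss $X_0$. As in Section \ref{sec:proof}, we may therefore also require \eqref{eq:mixing}, and we find a sequence of distinct such solutions converging weakly to $\bar z$. Finally, the constraint gives
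\[
\frac12\rho|v|^2=\frac n2e-gt\rho v_n-\frac12\rho g^2t^2,
\]
so \eqref{eq:Esub} follows from \eqref{eq:moments} and $z-\bar z\in\pi\overline W$.
\end{proof}

\end{document}
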